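\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hf}{\tfrac12}
\newcommand{\Atw}{\mathcal A^{tw}}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\slt}{\widehat{sl_2}[\Theta]}
\newcommand{\vac}{\mathbf 1}
\newcommand{\la}{\big\langle}
\newcommand{\ra}{\big\rangle}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Principal realization at the critical level]{A short proof of the principal realization of $A_1^{(1)}$--modules at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}
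\keywords{affine Lie algebras, critical level, principal gradation, Clifford algebras, Schur polynomials, $Z$-algebras}

\begin{abstract}
Adamovi\'c, Jing and Misra showed that tensoring with a bosonic Fock space turns irreducible restricted modules for a Lie superalgebra $\Atw$ into irreducible $A_1^{(1)}$--modules at the critical level. They also determined which fermionic $\Atw$--modules $F^{T_i}(\chi)$ are irreducible. We give short, self-contained proofs of both theorems, without vertex algebras. Their combinatorial bases of highest weight modules follow as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The principal realization of the affine Lie algebra $A_1^{(1)}$ goes back to Lepowsky and Wilson \cite{LW1}. Their theory of $Z$--algebras \cite{LW2} splits a module into a Fock space for the principal Heisenberg subalgebra and a vacuum space. For highest weight modules of general level, free field realizations were found by Wakimoto \cite{W} in the homogeneous picture and by Hara, Jimbo, Konno, Odake and Shiraishi \cite{HJKOS} in the principal picture.

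At the critical level $-2$ the vacuum space is fermionic. Adamovi\'c \cite{A1,A2} used this to classify the irreducible Wakimoto modules of that level (see \cite{AP} for a recent account), and Dunbar, Jing and Misra \cite{DJM} gave a realization of Clifford type. The principal picture was treated by Adamovi\'c, Jing and Misra \cite{AJM}. The purpose of this paper is to give elementary proofs of their theorems.

The Lie superalgebra $\Atw$ of \cite{AJM} has odd basis elements $\G(r)$, $r\in\hf\Z$, and central even basis elements $\cS(n)$, $\T(n+\hf)$, $n\in\Z$, and $C$. As in \cite{AJM}, $C$ acts as $-3$ on all modules. Put $\cS(n+\hf)=\T(n)=0$ for $n\in\Z$. The defining relation then reads
\begin{equation}\label{A}
\{\G(r),\G(s)\}=(-1)^{2s+1}\Big(2\cS(r+s)+(r-s)\T(r+s)-(r^2-\tfrac14)\delta_{r+s,0}\Big).
\end{equation}
A module is \emph{restricted} if each vector is killed by $\G(r),\cS(r),\T(r)$ for all large $r$. No $\Z/2\Z$--grading is imposed on modules or submodules. Let $\slt$ denote $\widehat{sl_2}$ in the principal gradation, and let
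$$M=\C[\beta(-\hf),\beta(-\tfrac32),\dots].$$
This is the space underlying the two twisted lattice modules $F_{-1}^{T_1}$, $F_{-1}^{T_2}$ of \cite{AJM}. The main theorem is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 6.1]{AJM}}]\label{main}
Let $U$ be a restricted $\Atw$--module and let $c=\pm\sqrt{-8}$. Formulas \eqref{action} below make $U\otimes M$ a restricted $\slt$--module of level $-2$. This module is irreducible if and only if $U$ is irreducible.
\end{theorem}

The proof is given in Section \ref{sl2}. Apart from that section it needs only formulas \eqref{shift}--\eqref{N} and \eqref{GG}.

Each series $\chi(z)=\sum_{n\in\frac12\Z}\chi_nz^{-n-1}\in\C((z^{1/2}))$ defines $\Atw$--modules $F^{T_i}(\chi)$, $i=1,2$, on a fermionic Fock space (Section \ref{super}). Let $\chi^{(1)}$ be the part of $\chi$ with integral exponents. Define numbers $S(n)$ and the Schur polynomials $S_k$ by
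$$\hf\big((\chi^{(1)})^2+\partial_z\chi^{(1)}\big)=\sum_{n\in\Z}S(n)z^{-n-2},\qquad
\exp\Big(\sum_{n\ge1}\frac{x_n}{n}y^n\Big)=\sum_{k\ge0}S_k(x_1,x_2,\dots)y^k.$$
Put $\ell=\chi_0-\hf$. When $\ell\in\hf\Z_{>0}$, let $A(\chi)=(A_{jk})$, where $0\le j<2\ell$ and $0<k\le2\ell$, be the square matrix\footnote{This is the matrix of \cite[Theorem 1.2]{AJM}, with a misprint in the indices of its last column corrected. Theorem and section numbers refer to the arXiv text of \cite{AJM}.} with entries
$$A_{jk}=\begin{cases}2S(j-k),&k>j,\\ \ell^2-(\ell-j)^2,&k=j,\\ 0,&k<j.\end{cases}$$

\begin{theorem}[{\cite[Theorems 1.2 and 5.1]{AJM}}]\label{class}
The $\Atw$--module $F^{T_i}(\chi)$ is irreducible exactly in the following cases:
\begin{enumerate}
\item $\chi_p\ne0$ for some $p>0$;
\item $\chi_n=0$ for all $n>0$, and $\chi_0\in(\C\setminus\hf\Z)\cup\{\hf\}$;
\item $\chi_n=0$ for all $n>0$, $\ell\in\hf\Z_{>0}$, and $\det A(\chi)\ne0$.
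\end{enumerate}
In (3), the condition $\det A(\chi)\ne0$ is equivalent to $S_{2\ell}(-2\chi_{-1},-2\chi_{-2},\dots)\ne0$.
\end{theorem}

We prove this in Section \ref{irred}. The bases of \cite[Theorem 1.3]{AJM} are deduced in Section \ref{bases}.

Let us compare the proofs. In \cite{AJM}, Theorem \ref{main} is obtained from the twisted modules of a vertex superalgebra $\mathcal V$, the embedding $V_{-2}(sl_2)\subset\mathcal V\otimes F_{-1}$, the structure theorem of \cite{A1} for the charge zero part of $\mathcal V\otimes F_{-1}$, and a twisted form of a result of Dong and Mason \cite{DM}. A connection with $Z$--algebras is derived there by operator product expansions. We check the one nontrivial commutator after multiplying it by a linear factor, which clears the only denominator and removes $\cS$ from the calculation. Antisymmetry of the bracket then lets us cancel the factor.

The proof of Theorem \ref{class} in \cite{AJM} uses singular vectors, a passage to lattice extensions of $\mathcal V$, and the untwisted classification of \cite{A2}. We observe instead that the $\G(r)$ span either all the fermions or the orthogonal complement of a single fermion. In the second case the module is irreducible exactly when that fermion has nonzero square, and the square is the Schur polynomial up to a nonzero constant.

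The statements and constructions are those of \cite{AJM}, and several of our tools are familiar. Passing to the vacuum space is the method of \cite{LW2}. The antisymmetry argument is of a kind used with current presentations of loop algebras. The distinguished fermion is a screening operator; for $\chi=\lambda/z$ it is a single mode, whose kernel already appears in \cite{A1,AJM}. The factorization in Lemma \ref{det} is the Miura transformation, whose role at the critical level is well known (cf.\ \cite{FFR}).

\section{Formal series and Fock spaces}\label{fock}

\subsection{Formal series}
From now on $r,s$ run over $\hf\Z$ and $m$ runs over $\hf+\Z$. To a family of operators $y(r)$ we attach the series $y(z)=\sum_r y(r)z^{-r}$, with undefined modes taken to be zero. These series differ from the fields of \cite{AJM} by powers of $z$. A bar denotes the substitution $z^r\mapsto(-1)^{2r}z^r$, and $D=D_z=z\partial_z$.

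Let $x=(w/z)^{1/2}$. If $p(r)$ is a polynomial in $r$ whose coefficients are Laurent series in $w^{1/2}$, write
$$\la p(r)\ra=\sum_{r}p(r)\,(w/z)^r .$$
Let $q(w)$ and $N(z,w)$ be series whose exponents are bounded below. Then
\begin{align}
x\la p(r)\ra&=\la p(r-\hf)\ra,\label{shift}\\
N(z,w)\la r+q(w)\ra&=\la (r+q(w))N(w,w)+(D_zN)(w,w)\ra.\label{subst}
\end{align}
Both identities come from shifting the summation index; for the second it suffices to take $N$ to be a monomial.

\subsection{The bosonic Fock space}
For $m>0$ let $\beta(-m)$ act on $M$ by multiplication and let $\beta(m)=-m\,\partial/\partial\beta(-m)$. Thus $[\beta(m),\beta(m')]=-m\delta_{m+m',0}$. Put
$$E^{\pm}(z)=\exp\Big(\mp\sum_{m>0}\frac{\beta(\pm m)}{m}z^{\mp m}\Big),\qquad E(z)=E^-(z)E^+(z).$$
Then $\bar E^\pm(z)=E^\pm(z)^{-1}$ and
\begin{equation}\label{bE}
[\beta(m),E(z)]=-z^mE(z).
\end{equation}
Let $N(z,w)=E^-(z)\bar E^-(w)E^+(z)\bar E^+(w)$. On any vector of $M$, the exponents of $z$ and $w$ in this series are bounded below. The commutator of the exponents of $E^+(z)$ and $\bar E^-(w)$ is $-\sum_{m>0}x^{2m}/m=\log\frac{1-x}{1+x}$. Hence $E(z)\bar E(w)=\frac{1-x}{1+x}N(z,w)$. The opposite product is given by the same formula with $x^{-1}$ in place of $x$. Therefore
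\begin{equation}\label{EE}
(1+x)E(z)\bar E(w)=(1-x)N(z,w)=-(1+x)\bar E(w)E(z).
\end{equation}
Directly from the definition,
\begin{equation}\label{N}
N(w,w)=1,\qquad (D_zN)(w,w)=\beta(w).
\end{equation}

\subsection{The fermionic Fock space}
Consider the Clifford algebra with generators $\Phi(r)$ and relations $\{\Phi(r),\Phi(s)\}=-(-1)^{2r}\delta_{r+s,0}$. For $i=1,2$ it acts on $F=F^{T_i}=\bigwedge(\Phi(r)\mid r<0)$, with
$$\Phi(r)\vac=0\quad(r>0),\qquad \Phi(0)\vac=\frac{(-1)^i}{\sqrt{-2}}\,\vac.$$
For $r>0$ the operator $\Phi(r)$ is $\pm\partial/\partial\Phi(-r)$. So the common kernel of these operators is $\C\vac$, and a suitable product of them sends any given nonzero vector to a nonzero multiple of $\vac$. In particular $F$ is irreducible.

Let $\cK=\C((z^{1/2}))$ and let $\CT$ denote the constant term. The form $(f,g)=\CT(f\bar g)$ on $\cK$ is symmetric and nondegenerate. For $f=\sum f_rz^r\in\cK$, the sum $\Phi[f]=\sum f_r\Phi(r)$ is finite on each vector of $F$, and
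\begin{equation}\label{cliff}
\{\Phi[f],\Phi[g]\}=-(f,g).
\end{equation}

\section{The Lie superalgebra $\Atw$ and its modules}\label{super}

Substituting $s=n-r$ in \eqref{A}, we can write the defining relation as
\begin{equation}\label{GG}
\{\G(z),\bar\G(w)\}=\la r^2-2r\T(w)+R(w)\ra,
\end{equation}
where $R(w)=-\frac14-2\cS(w)-D_w\T(w)$ does not depend on $r$.

Given $\chi\in\cK$, put $a=z\chi-\hf$, and let $b=\hf(a+\bar a)$ be its part with integral exponents. Let $L$ be the operator $a-D$ on $\cK$. Define operators on $F^{T_i}$ by
\begin{equation}\label{Gchi}
\G(r)=\Phi[Lz^r]=-(r+\hf)\Phi(r)+\sum_{n\in\frac12\Z}\chi_n\Phi(r-n).
\end{equation}
By \eqref{cliff},
$$\{\G(r),\G(s)\}=(-1)^{2s+1}\CT\Big(z^{r+s}\big(a\bar a-(r+s)b+(r-s)(a-b)+rs\big)\Big).$$
Since $-n\CT(z^nb)=\CT(z^nDb)$, this is relation \eqref{A} with the scalar values $\T(z)=a-b$ and $2\cS(z)=a\bar a+Db-\frac14$. The resulting restricted $\Atw$--module is the module $F^{T_i}(\chi)$ of \cite{AJM}.

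On each vector, $\Phi[Lf]=\sum f_r\G(r)$ is a finite sum. Hence \emph{the submodules of $F^{T_i}(\chi)$ are the subspaces stable under $\Phi[L\cK]$.}

\section{Irreducibility of the modules $F^{T_i}(\chi)$}\label{irred}

\begin{lemma}\label{hyper}
Let $0\ne\varphi\in\cK$. Then $F$ is irreducible under the operators $\Phi[\varphi^\perp]$ if and only if $(\varphi,\varphi)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{cliff}, the operator $\psi=\Phi[\varphi]$ is nonzero, anticommutes with $\Phi[\varphi^\perp]$, and has square $-\hf(\varphi,\varphi)$. If $(\varphi,\varphi)=0$, then $\ker\psi$ is a nonzero proper stable subspace.

Let $(\varphi,\varphi)\neq0$, so that $\psi$ is invertible and $\cK=\varphi^\perp\oplus\C\varphi$. Suppose that $W$ is a nonzero proper stable subspace. Both $W+\psi W$ and $W\cap\psi W$ are stable under $\Phi[\cK]$, so $F=W\oplus\psi W$. Let $J$ be $1$ on $W$ and $-1$ on $\psi W$. It commutes with $\Phi[\varphi^\perp]$ and anticommutes with $\psi$. Thus the invertible operator $J\psi$ anticommutes with every $\Phi(r)$. It therefore preserves $\C\vac$, the common kernel of the $\Phi(r)$ with $r>0$. On this line $J\psi$ and $\Phi(0)$ are nonzero scalars which anticommute, a contradiction.
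\end{proof}

When $\chi_n=0$ for all $n>0$, we have $a=\ell+\sum_{r>0}\chi_{-r}z^r$. In that case we use the series
$$u=\exp\Big(\sum_{r>0}\frac{\chi_{-r}}{r}z^r\Big),\qquad v=\exp\Big(\sum_{n\in\Z_{>0}}\frac{\chi_{-n}}{n}z^n\Big).$$
They satisfy $Du=(a-\ell)u$, $Dv=(b-\ell)v$ and $u\bar u=v^2$. Put
$$\sigma=\CT(z^{-2\ell}v^{-2})\qquad(\ell\in\hf\Z).$$
Then $\sigma=0$ for $\ell<0$, $\sigma=1$ for $\ell=0$, and $\sigma=S_{2\ell}(-2\chi_{-1},-2\chi_{-2},\dots)$ for $\ell>0$.

\begin{lemma}\label{det}
Assume that $\chi_n=0$ for all $n>0$ and that $\ell\in\hf\Z_{>0}$. Then $\det A(\chi)=0$ if and only if $\sigma=0$.
\end{lemma}

\begin{proof}
Let $V=z^{-\ell}\C[[z]]/z^{\ell+1}\C[[z]]$, with basis $z^{j-\ell}$, $0\le j\le2\ell$. Since $b=z\chi^{(1)}-\hf$, the operator $P=(b+D)(b-D)$ on $V$ equals
$$b^2+(Db)-D^2=\ell^2-D^2+\sum_{n\ge1}2S(-n)z^n .$$
So $Pz^\ell=0$, and $Pz^{j-\ell}=\sum_{k=1}^{2\ell}A_{jk}z^{k-\ell}$ for $j<2\ell$. Hence $\det A(\chi)=0$ if and only if $\dim\ker P\ge2$.

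The factors of $P$ are $b+D=v^{-1}(\ell+D)v$ and $b-D=v(\ell-D)v^{-1}$. Each has a one-dimensional kernel, so $\dim\ker P\ge2$ if and only if $\ker(b+D)\subset\operatorname{im}(b-D)$. This kernel is spanned by $z^{-\ell}v^{-1}$, and this image consists of the $g\in V$ with $\CT(z^{-\ell}v^{-1}g)=0$. The inclusion thus means that $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
If $L\cK=\cK$, the module is irreducible, because $F$ is irreducible over the Clifford algebra. This happens in case (1). Indeed, if $p$ is the largest index with $\chi_p\ne0$, then $Lz^r=\chi_pz^{r-p}+(\text{higher powers})$, so $L$ is surjective.

Now let $\chi_n=0$ for all $n>0$. Then $L=u(\ell-D)u^{-1}$. If $\ell\notin\hf\Z$, then $L$ is again surjective. If $\ell\in\hf\Z$, then
$$L\cK=\{g\in\cK\mid\CT(z^{-\ell}u^{-1}g)=0\}=\varphi^\perp,\qquad\text{where }\varphi=z^{-\ell}\bar u^{-1}.$$
Since $(\varphi,\varphi)=(-1)^{2\ell}\sigma$, Lemma \ref{hyper} shows that the module is irreducible if and only if $\sigma\ne0$. This fails for $\ell<0$ and holds for $\ell=0$. For $\ell>0$ apply Lemma \ref{det}.
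\end{proof}

\section{$\slt$--modules at the critical level}\label{sl2}

The Lie algebra $\slt$ has a basis consisting of a central element $K$ and elements $h(m)$, $X(r)$. With $h(n)=0$ for $n\in\Z$, the relations are (cf.\ \cite{FLM})
\begin{gather}
[h(m),h(m')]=2m\delta_{m+m',0}K,\qquad [h(m),X(r)]=2X(m+r),\label{easy}\\
[X(r),X(s)]=(-1)^{2s}\big(2h(r+s)+2r\delta_{r+s,0}K\big).\label{hard}
\end{gather}
In \cite{AJM}, $X(r)$ is denoted by $x^+(r)$ for $r\in\Z$ and by $x^-(r)$ otherwise.

Let $U$ be a restricted $\Atw$--module and let $c^2=-8$. On the ordinary tensor product $U\otimes M$ put
\begin{equation}\label{action}
K=-2,\qquad h(m)=2\T(m)-2\beta(m),\qquad X(z)=c\,\G(z)\otimes E(z).
\end{equation}
The series $\G(z)$ and $E(z)$ give Laurent series on every vector. So the $X(r)$ are well defined, and each vector is killed by $X(r)$ and $h(r)$ for large $r$.

\begin{proposition}\label{rel}
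The operators \eqref{action} satisfy \eqref{easy} and \eqref{hard}.
\end{proposition}

\begin{proof}
Relations \eqref{easy} follow from the Heisenberg relations and \eqref{bE}, since the $\T(m)$ are central. For \eqref{hard} we compute on a fixed vector of $U\otimes M$; products with $N(z,w)$ are then defined, because its exponents are bounded below. We have
\begin{align*}
(1+x)[X(z),\bar X(w)]
&=-8\,N(z,w)\,(1-x)\{\G(z),\bar\G(w)\}&&\text{by \eqref{EE}}\\
&=-8\,N(z,w)\la r-\tfrac14-\T(w)\ra&&\text{by \eqref{GG}, \eqref{shift}}\\
&=-8\la r-\tfrac14-\T(w)+\beta(w)\ra&&\text{by \eqref{subst}, \eqref{N}}\\
&=(1+x)\la 2h(w)-4r\ra&&\text{by \eqref{action}, \eqref{shift}.}
\end{align*}
Let $\Delta(r,s)$ be the left side of \eqref{hard} minus the right side. The computation says that
$$(1+x)\sum_{r,s}(-1)^{2s}\Delta(r,s)z^{-r}w^{-s}=0,$$
that is, $\Delta(r,s)=\Delta(r-\hf,s+\hf)$. So $\Delta(r,s)$ depends only on $r+s$, and is in particular symmetric. But both sides of \eqref{hard} are antisymmetric in $r$ and $s$. Hence $\Delta=0$.
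\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rel}, $U\otimes M$ is a restricted module of level $-2$. A nonzero proper submodule $U'\subset U$ gives the nonzero proper submodule $U'\otimes M$.

Conversely, let $U$ be irreducible. It has at most countable dimension, so the central elements $\cS(n)$, $\T(m)$ act as scalars. This is Dixmier's form of Schur's lemma: the division algebra $\operatorname{End}_{\Atw}U$ embeds linearly in $U$, so it cannot contain a field of rational functions over $\C$, and therefore equals $\C$.

Let $W\ne0$ be a submodule of $U\otimes M$. It is stable under all $\beta(m)=\T(m)-\hf h(m)$. The elements of $W$ are polynomials with coefficients in $U$, and the $\beta(m)$ with $m>0$ differentiate them. Hence $U'=\{y\in U\mid y\otimes1\in W\}$ is nonzero. For $y\in U'$, all coefficients of
$$c\,\G(z)y\otimes1=E^-(z)^{-1}X(z)(y\otimes1)$$
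lie in $W$. So $U'$ is a submodule, and $U'=U$. Applying the $\beta(-m)$, $m>0$, gives $W=U\otimes M$.
\end{proof}

\begin{remark}
The two signs of $c$ give the modules $U\otimes F_{-1}^{T_1}$ and $U\otimes F_{-1}^{T_2}$ of \cite[Theorem 6.1]{AJM}; the field $X_+(z)$ there is $X(z)/2z$. Restricted $\slt$--modules of level $-2$ are the same as $\Theta$--twisted $V_{-2}(sl_2)$--modules (see \cite{Li}), so the vertex algebraic form of the theorem follows as well.
\end{remark}

\section{$Z$--operators and combinatorial bases}\label{bases}

Let $t\in\C$ and $\mu=(-2-t)\Lambda_0+t\Lambda_1$. In the principal picture, $L(\mu)$ is the irreducible module of level $-2$ generated by a vector $v_\mu$ with $X(r)v_\mu=h(r)v_\mu=0$ for $r>0$ and $X(0)v_\mu=(t+1)v_\mu$. The $Z$--operators of \cite{LW2} act on it by
$$Z(z)=\exp\Big(\sum_{m>0}\frac{h(-m)}{2m}z^m\Big)\,X(z)\,\exp\Big(-\sum_{m>0}\frac{h(m)}{2m}z^{-m}\Big).$$

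\begin{corollary}[cf.\ {\cite[Theorem 1.3]{AJM}}]
The module $L(\mu)$ has a basis consisting of the vectors
$$Z(-n_1)\cdots Z(-n_j)\,h(-m_1)\cdots h(-m_k)\,v_\mu\qquad(j,k\ge0),$$
where $n_1>\dots>n_j>0$ lie in $\hf\Z$, $m_1\ge\dots\ge m_k>0$ lie in $\hf+\Z$, and, if $t\in\Z$, none of $n_1,\dots,n_j$ equals $\hf|t+1|$.
\end{corollary}

\begin{proof}
Choose $\ell=\pm\hf(t+1)$ with $\operatorname{Re}\ell\le0$, and let $\chi=(\ell+\hf)/z$. Then $\T=0$ and $\G(r)=(\ell-r)\Phi(r)$. The coefficient $\ell-r$ is nonzero for all $r>0$, and for all $r<0$ except $r=\ell$. Hence
$$U=\bigwedge(\Phi(r)\mid r<0,\ r\ne\ell)\subset F^{T_i}(\chi)$$
is an irreducible submodule. It has the basis $\G(-n_1)\cdots\G(-n_j)\vac$, with $n_1,\dots,n_j$ as in the statement.

By Theorem \ref{main}, $U\otimes M$ is irreducible. The vector $\vac\otimes1$ is killed by all positive modes, and $X(0)$ acts on it by $(-1)^ic\ell/\sqrt{-2}$. This equals $t+1$ for a suitable $i$, and then $U\otimes M\cong L(\mu)$. Finally, $h(m)=-2\beta(m)$ and $Z(z)=c\,\G(z)\otimes1$ on $U\otimes M$, which gives the basis.
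\end{proof}

\end{document}
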